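\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Bridge positions and tunnel numbers of Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-minimal bridge position of a pretzel link, or of a Montesinos link of length three, is perturbed.
For every Montesinos knot, we also determine the tunnel number and the bridge number in every genus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A link $K\subset S^3$ is in {\em $(g,b)$-position} if it meets each handlebody of a genus $g$ Heegaard splitting in $b\ge 1$ simultaneously $\partial$-parallel arcs, called {\em bridges}.
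For $g=0$ this is the classical {\em $b$-bridge position}, and the splitting surface is a {\em bridge sphere}.
A bridge position is {\em perturbed} if it has a {\em cancelling pair}, that is, two bridge disks on opposite sides whose intersection is one point of $K$.
Such a pair lets us remove a bridge.
Two basic problems are to find the pairs $(g,b)$ that occur for a given knot, and to decide whether every bridge position can be made minimal by removing bridges one at a time.

Otal proved that all non-minimal bridge positions are perturbed for the unknot \cite{Otal1} and for $2$-bridge knots \cite{Otal2}, and Ozawa \cite{Ozawa} proved it for torus knots.
Zupan \cite{Zupan} showed that the property passes from a knot with no essential meridional planar surface to its cables.
Lee \cite{Lee} showed that it passes from an arbitrary knot to its $(2,2q)$-cable links.
The property fails for some knots \cite{OT,JKOT}.
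The only hyperbolic knots covered by these positive results are $2$-bridge knots.

In this paper we treat the Montesinos links
\[
K=M(\beta_1/\alpha_1,\dots,\beta_n/\alpha_n),\qquad n\ge 3,\quad \alpha_i\ge 2,\quad \gcd(\alpha_i,\beta_i)=1 .
\]
Integer twists are absorbed in the fractions, and we put $e(K)=\sum\beta_i/\alpha_i$.
By a {\em pretzel link} we mean such a link with $\beta_i\equiv\pm1 \pmod{\alpha_i}$ for all $i$.
The bridge number of $K$ is its {\em length} $n$ \cite{BZ}, and for $n=3$ the $3$-bridge spheres were classified by Jang \cite{Jang}.

\begin{theorem}\label{thm1}
Let $K$ be a Montesinos link.
Suppose that $n=3$, or that $\beta_i\equiv\pm1\pmod{\alpha_i}$ for all but at most one $i$.
Then every non-minimal bridge position of $K$ is perturbed.
\end{theorem}

This gives hyperbolic knots with the property in every bridge number at least three.
For $n\ge4$ they have essential Conway spheres, so Lee's theorem applies to them although Zupan's does not.
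Theorem \ref{thm1} comes from a structure theorem for all Montesinos links.
Its building blocks are explicit, and are defined in Section \ref{sec6}.

\begin{theorem}\label{thm2}
Every unperturbed bridge sphere of a Montesinos link of length $n$ is an amalgamation of tight planar spheres and flips along Conway spheres.
The number of its bridges is $n$ plus the number of flips.
\end{theorem}

The main step of the proof works in any genus, and it solves the first problem for all Montesinos knots.
Recall that the {\em tunnel number} $t(K)$ is one less than the Heegaard genus of the exterior of $K$.

\begin{theorem}\label{thm3}
Let $K$ be a Montesinos knot of length $n$, and consider the following conditions.
\begin{itemize}
\item[(A)] Some $\alpha_i$ equals $2$.
\item[(B)] For some $i$, we have $\alpha_j=3$ for all $j\ne i$, and $|e(K)|=1/(3\alpha_i)$.
\end{itemize}
Then $t(K)=n-2$ if {\rm (A)} or {\rm (B)} holds, and $t(K)=n-1$ otherwise.
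Moreover, $K$ has a $(g,b)$-position if and only if
\begin{enumerate}
\item $g+b\ge n$, or
\item $g+b=n-1$, $g\ge1$, and {\rm (A)} holds, or
\item $(g,b)=(n-2,1)$ and {\rm (B)} holds.
\end{enumerate}
\end{theorem}

For example, the pretzel knots $P(3,5,7,9,11)$ and $P(3,3,-3,-4)$ have tunnel numbers $4$ and $2$.
Some parts of Theorem \ref{thm3} were known.
Montesinos knots of tunnel number one were determined by Morimoto, Sakuma and Yokota \cite{MSY} and Klimenko and Sakuma \cite{KS}, which gives $t(K)$ for $n=3$.
When $\gcd(\alpha_1,\dots,\alpha_n)>1$, Lustig and Moriah \cite{LM} proved $t(K)=n-1$; see Owad \cite{Owad} for the consequence for $(g,b)$-positions.
The bound $t(K)\le n-2$ under (A) is due to Castellano-Mac\'ias and Owad \cite{CO}.

For the proofs, we thin a given surface as in Hayashi--Shimokawa \cite{HS} and Taylor--Tomova \cite{TT}.
We then show that, with two exceptions leading to (A) and (B), the rational tangles can be removed from the resulting compression bodies.
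This step is modelled on the work of Moriah and Schultens on Seifert fibered spaces \cite{MS}.
Their theorem cannot simply be applied to the double branched cover, since its isotopies need not be equivariant.
Instead we follow the slope of the level curves on a moving Conway sphere, as Johnson \cite{Johnson} does for tori.
What remains is the exterior of a planar graph.
There a count of colorings gives Theorem \ref{thm3}, and an analysis of curves in the plane gives Theorems \ref{thm1} and \ref{thm2}.

\section{C-incompressible surfaces in Montesinos pairs}\label{sec2}

Surfaces are orientable and transverse to $K$ unless stated otherwise, and isotopies preserve $K$.
The points of $K$ on a surface are its {\em punctures}.
A {\em small disk} is an embedded disk with at most one puncture.
Closed surfaces have an even number of punctures, so two small disks with the same boundary have the same number.
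A simple closed curve on a surface $S$ is {\em essential} if it bounds no small disk in $S$.
A {\em c-disk} for $S$ is a small disk $D$ such that $D\cap S=\partial D$ is essential, and $S$ is {\em c-incompressible} if it has no c-disk.
A {\em trivial ball} is a ball that misses $K$ or meets it in one unknotted arc.

Fix a round sphere $P\subset S^3$.
For $N\ge2$, let $G_N\subset P$ be the graph obtained from a cycle of length $N$ by replacing each edge with a {\em pair} of edges bounding a bigon.
Take a small round ball at each vertex.
Either delete its interior, leaving a {\em hole}, or put in it a rational tangle $\beta/\alpha$ with $\alpha\ge2$, whose left ends lie on one pair and whose right ends lie on the other.
We call the result $(M,K)$ a {\em Montesinos pair of length $N$}.
If it has no holes and $N\ge 3$, it is a Montesinos link.
A {\em vertical sphere} is a sphere, symmetric under the reflection in $P$, that crosses the four edges of two pairs once each and has no other punctures.
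Disjoint vertical spheres cut $M$ into Montesinos pairs and rational tangles.

A {\em slope} on a four-punctured sphere is an isotopy class of essential curves.
The distance $d$ between two slopes is half their geometric intersection number.
On a vertical sphere, $\varphi$ denotes the slope of a curve encircling one pair.
On the boundary of a rational tangle $B$, the slope that bounds a disk in $B-K$ is the {\em meridian} $\mu$, and $d(\varphi,\mu)=\alpha$.
We have $d(\lambda,\mu)=1$ exactly when $B$ is a product $Z\times I$, where $Z$ is a twice-punctured disk whose boundary has slope $\lambda$.

The double branched cover $\widetilde M$ is Seifert fibered over a planar surface.
The curves $\varphi$ lift to fibers, and each rational tangle lifts to a neighborhood of a fiber of order $\alpha$.
If there are no holes, the Euler number is $\pm e(K)$.
For a knot, the determinant $|\alpha_1\cdots\alpha_n\,e(K)|$ is odd, so $e(K)\ne0$ and at most one $\alpha_i$ is even.

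\begin{lemma}\label{surfaces}
Let $(M,K)$ be a Montesinos pair of length $N\ge3$.
\begin{enumerate}
\item Every sphere with at most two punctures bounds a trivial ball, and $\partial M$ is c-incompressible.
\item Suppose $M=S^3$. Any other closed connected c-incompressible surface is isotopic to a vertical sphere, unless it has positive genus and $e(K)=0$.
\item Let $\Delta\subset M$ be a connected c-incompressible surface whose boundary is one essential curve $\lambda\subset\partial M$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\Delta$ is a $\partial$-parallel twice-punctured disk.
\item[(b)] $\Delta$ is a twice-punctured disk covered by an essential vertical annulus, and $\lambda=\varphi$.
\item[(c)] $\Delta$ has no punctures and lifts homeomorphically to a horizontal surface, and $M$ has only one hole.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is standard, since $\widetilde M$ is irreducible with incompressible boundary.
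Statement (2) is due to Oertel \cite{Oertel}; see also \cite{BS}.

In (3), the preimage $\widetilde\Delta$ is incompressible by the equivariant loop theorem \cite{MY}.
So each of its components is a $\partial$-parallel annulus, a vertical annulus, or a horizontal surface, up to isotopy.
If $\widetilde\Delta$ is disconnected, each component has one boundary curve.
It is then horizontal and meets every component of $\partial\widetilde M$, which gives (c).
If $\widetilde\Delta$ is connected, it is not horizontal, because it separates $\widetilde M$.
Hence it is an annulus and $\Delta$ is a twice-punctured disk.
If this annulus is essential, we have (b).
Otherwise one side of $\Delta$ is covered by a solid torus in which $\widetilde\Delta$ is longitudinal.
This side is a rational tangle \cite{Lickorish} with $d(\lambda,\mu)=1$, so we have (a).
\end{proof}

\section{Splitting surfaces}\label{sec3}

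We use compression bodies in the sense of \cite{TT}.
Start with trivial balls ($0$-handles) and a product $\partial_-V\times I$ in which $K$ is vertical, where $\partial_-V$ is a closed surface, possibly empty.
Attach $1$-handles to the balls and to $\partial_-V\times\{1\}$, each of which misses $K$ or meets it in its core.
If the result $V$ is connected, it is a {\em compression body}, and $\partial_+V=\partial V-\partial_-V$.
A component of $K\cap V$ is a bridge, a vertical arc, a core loop, or a {\em ghost arc}, which has both ends on $\partial_-V$.

We use the following facts \cite[Lemma 3.5]{TT}.
The surface $\partial_-V$ is c-incompressible in $V$.
Cutting $V$ along a small disk with boundary on $\partial_+V$ gives compression bodies.
If $\partial_-V$ is nonempty and contains no sphere with at most two punctures, then either $V$ is a product or $\partial_+V$ has a c-disk in $V$.

A {\em splitting surface} for $(M,K)$ is a surface $\Sigma$ that divides $M$ into compression bodies $V$ and $W$ with $\partial_+V=\partial_+W=\Sigma$.
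It is {\em c-strongly irreducible} if every c-disk in $V$ meets every c-disk in $W$.
It determines a {\em sweepout} $f\colon M\to[-1,1]$.
Here $f^{-1}(-1)$ and $f^{-1}(1)$ are spines of $V$ and $W$, and the rest of $M$ is $\Sigma\times(-1,1)$, with $K$ vertical.
We write $\Sigma_t$ for the level surfaces and $V_t,W_t$ for their sides.

When we put a surface in general position with respect to $f$, we make each puncture off the spines a local maximum, by a small isotopy.
Then the curves of intersection change only at centers and saddles.
The curves just below and just above a critical level can be drawn disjointly on $\Sigma-K$.

The next lemma is a punctured version of Scharlemann's no-nesting lemma \cite{Scharlemann}.

\begin{lemma}\label{nesting}
Let $\Sigma$ be c-strongly irreducible.
Suppose that an essential curve $c\subset\Sigma$ bounds a small disk $D\subset M$ that is transverse to $\Sigma$ along $c$.
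Then $c$ bounds a c-disk in $V$ or in $W$.
\end{lemma}

\begin{proof}
Let $\Sigma=\Sigma_0$.
Label a regular level $t$ by $V$ (or $W$) if a curve of $D\cap\Sigma_t$ bounds a c-disk in $V_t$ (or $W_t$).
Curves that are inessential in $\Sigma_t$ can be removed from a small disk by innermost disk exchanges.
Applying this to an essential curve that is innermost in $D$, we see that $t$ has a label whenever $D\cap\Sigma_t$ contains an essential curve.
By c-strong irreducibility, different labels do not occur at one level, or on the two sides of a critical level.

Say that $0$ is labelled $W$.
Near $-1$ the only possible label is $V$.
So some $t<0$ has no label, and we may replace $D$ by a small disk in $W_t$.
Thus $c$ is null-homotopic in $W-K$, or is homotopic there to a meridian of $K$.
Dehn's lemma, in the form for planar surfaces due to Shapiro and Whitehead \cite{SW}, gives a c-disk in $W$ bounded by $c$.
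\end{proof}

A {\em generalized splitting} $\HH$ of a Montesinos link $(S^3,K)$ consists of disjoint closed connected {\em thin} surfaces, which cut $S^3$ into {\em pieces}, together with a {\em thick} splitting surface in each piece.
The pieces are arranged in a tree.
We use three {\em thinning moves}.
\begin{itemize}
\item[(M1)] If a thin sphere has at most two punctures, delete it and all surfaces in the trivial ball that it bounds.
\item[(M2)] If a compression body is a product, delete its two boundary surfaces.
\item[(M3)] If a thick surface $\Sigma$ has disjoint c-disks $D$ and $E$ on opposite sides, replace it as follows. The new thick surfaces are the components of $\Sigma$ compressed along $D$ and those of $\Sigma$ compressed along $E$. Between them, the new thin surfaces are the components of $\Sigma$ compressed along both.
\end{itemize}

For a closed connected surface $S$, put $w(S)=g(S)+\frac12|S\cap K|$.
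If we compress along a small disk and take a component, neither $g$ nor $w$ increases.
(For a separating punctured disk, note that each side of its boundary has an odd number of punctures.)
Let $g(\HH)$ be the sum of $g$ over the thick surfaces minus its sum over the thin surfaces, and define $w(\HH)$ in the same way.

\begin{lemma}\label{thinning}
The thinning moves do not increase $g(\HH)$ or $w(\HH)$.
After finitely many moves, all thick surfaces are c-strongly irreducible in their pieces, and all thin surfaces are c-incompressible and are not spheres with at most two punctures.
\end{lemma}

\begin{proof}
In (M1), match each deleted thin surface with the thick surface just inside it, whose $g$ and $w$ are at least as large.
Moves (M2) and (M3) preserve the thick-minus-thin totals of Euler characteristic, punctures and components, so they preserve $g$ and $w$.
Each move deletes thick surfaces, or replaces one by surfaces with smaller $4g(S)+|S\cap K|$.
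Hence the process stops.

Suppose that a thin surface then has a c-disk.
By an innermost disk argument, there is a piece $V\cup_\Sigma W$ in which, say, $\partial_-V$ has a c-disk $D$.
Shrink $V$ so that $D$ meets $\partial_-V\times I$ in a vertical annulus missing the $1$-handles.
The other boundary curve $c\subset\Sigma$ of this annulus bounds no small disk in $V$.
By Lemma \ref{nesting} it bounds a c-disk in $W$.
As $V$ is not a product, the co-core of some $1$-handle is a c-disk in $V$ missing $c$.
So (M3) applies, a contradiction.
\end{proof}

\section{First step: Removing the rational tangles}\label{sec4}

\begin{proposition}\label{main}
Let $\Sigma$ be a c-strongly irreducible splitting surface for a Montesinos pair $(M,K)$ of length $N\ge3$.
If $M$ has no holes, assume that $K$ is a knot or that $\Sigma$ is a sphere.
Then one of the following holds.
\begin{enumerate}
\item After an isotopy, $\Sigma$ is a splitting surface for the pair obtained by replacing every rational tangle with a hole.
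\item $N=3$, some tangle has $\alpha=2$, and $\Sigma$ is a twice-punctured torus.
\item $M$ has no holes, and the exterior of some rational tangle contains a surface $\Delta$ as in Lemma \ref{surfaces}(3c) with $d(\partial\Delta,\mu)=1$. Moreover $g(\Sigma)\ge g(\Delta)\ge1$ and $w(\Sigma)\ge g(\Delta)+1$.
\end{enumerate}
\end{proposition}

If $\Sigma$ remains a splitting surface when one tangle is replaced with a hole, then it remains c-strongly irreducible.
So by induction it suffices to remove one tangle, or else to obtain (2) or (3).
A {\em level curve} of a surface $F$ is a component of some $F\cap\Sigma_t$ along which the intersection is transverse.

\begin{claim}\label{claim1}
Some rational tangle $B$ can be isotoped so that $\partial B$ has an essential level curve whose slope is not $\mu$.
\end{claim}

\begin{proof}
All curves $\varphi$ are isotopic in $M-K$ to one unknot $J$, and the vertical spheres give it the zero framing.
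So the claim holds if
\begin{itemize}
\item[($\ast$)] $J$ is isotopic in $M-K$ to a curve on $\Sigma$ whose surface framing is zero.
\end{itemize}
If $M$ has a hole, a vertical annulus from its boundary to $\Sigma$ gives ($\ast$).
Assume then that $M=S^3$ and that ($\ast$) fails.
The curve $J$ bounds twice-punctured disks $D_1,\dots,D_N$ that cut $S^3$ into balls isotopic to the rational tangles.

We use Gabai's thin position argument \cite[Section 4]{Gabai}.
Isotope $J$ in $S^3-K$ to minimize its width with respect to $f$.
Consider the levels between a minimum of $J$ and a maximum that is the next critical point in height.
Call a regular level {\em high} (or {\em low}) if an outermost arc of some $D_i\cap\Sigma_t$ cuts off an unpunctured disk whose side on $J$ lies above (or below) $\Sigma_t$.
We may arrange that levels near the minimum are low and levels near the maximum are high.

Suppose that every regular level in this range is high or low.
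Then a high disk and a low disk occur at one level, or on the two sides of a critical level.
These disks miss $K$.
If $|J\cap\Sigma_t|>2$, pushing $J$ across them reduces its width.
So $|J\cap\Sigma_t|=2$, and each $D_i$ contains one arc.
If the two disks lie in different $D_i$ and $D_j$, they occur at a common regular level, since one of $D_i,D_j$ has no critical point there.
Their arcs form a level curve of the sphere $D_i\cup D_j$ isotopic to $J$.
If they lie in the same $D_i$, its arc changes from low to high at a saddle, and the level circle involved in this saddle encloses both punctures.
In both cases ($\ast$) holds, a contradiction.

So there is a level meeting $J$ at which every arc of every $D_i\cap\Sigma_t$ separates the two punctures.
The curves of $(D_i\cup D_{i+1})\cap\Sigma_t$ that meet $J$ form no unpunctured bigons with $J$, so they are essential in $D_i\cup D_{i+1}$.
Suppose that they are meridians for every $i$.
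Take a neighborhood in $\Sigma_t$ of the graph formed by all the arcs, and cap it off with meridian disks.
The preimage of this closed surface in $\widetilde M$ is horizontal, as it consists of meridian disks meeting the vertical annuli over the $D_i$ in spanning arcs.
Hence $e(K)=0$, so $K$ is not a knot.
Then $\Sigma$ is a sphere, and the horizontal surface consists of spheres.
This is impossible, because $\widetilde M$ is irreducible.
\end{proof}

\begin{claim}\label{claim2}
There are an unpunctured subsurface $Q\subset\Sigma$, and disjoint once-punctured disks $E,E'$ properly embedded in the exterior of $U=Q\times[-\epsilon,\epsilon]$, such that $B$ is isotopic to a regular neighborhood of $U\cup E\cup E'$ and one of the following holds.
\begin{itemize}
\item[(i)] $Q$ is a pair of pants, and $\partial E,\partial E'$ are two of its boundary curves.
\item[(ii)] $Q$ is a one-holed torus, $\partial E\subset Q\times\{\epsilon\}$, $\partial E'\subset Q\times\{-\epsilon\}$, and their projections to $Q$ cross once.
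\end{itemize}
The isotopy class of the neighborhood is the same for any other such disks with the same boundaries.
\end{claim}

\begin{proof}
The ball $B$ is a regular neighborhood of an arc with its ends on $K$.
By shrinking $B$ toward this arc we obtain a position in which $\partial B$ has a meridional level curve.
Join it to the position of Claim \ref{claim1} by a generic isotopy $F_s$ of $\partial B$.
Each $F_s$ meets the spines in a finite set, so the part of $F_s$ near the spines lies in disjoint small disks.
On the remaining part, $f|F_s$ is a generic path of functions with local maxima at the punctures.
In particular, a level contains at most two critical points, and if it contains two, both are nondegenerate.

Distinct level curves of $F_s$ are disjoint, so all the essential ones have the same slope.
A level curve also persists under a small change of $s$.
Let $s_0$ be the first parameter at which there is no meridional level curve.
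It follows that $F=F_{s_0}$ has no essential level curve.

Cut $F$ along regular levels near the spines and between the critical levels.
Orient each edge of the dual tree toward the side with at least three punctures.
At a sink we find a subsurface whose complementary components are all small disks.
It is not contained in a small disk, so it has no punctures and has at least four boundary curves.
Hence it is a neighborhood of a connected graph $\Gamma_0\subset F\cap\Sigma_t$ with two saddles as vertices, and the four faces of $\Gamma_0$ in $F$ are once-punctured disks.
For $s$ slightly less than $s_0$, the meridional level curve is a component of a resolution of $\Gamma_0$.
Being essential, it runs once along each edge of $\Gamma_0$ that is not a loop.

Delete one such edge from $\Gamma_0$.
The remaining graph $\Gamma$ is a theta graph, or two loops joined by an edge.
Let $E,E'$ be the two faces that were not adjacent to the deleted edge.
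A neighborhood of $\Gamma\cup E\cup E'$ in $F$ is a twice-punctured disk.
Its boundary meets $\mu$ twice, along the deleted edge.
It is not parallel to $\mu$, since $\mu$ separates the other two faces.
So it has distance one from $\mu$, and $B$ is isotopic to a regular neighborhood of $\Gamma\cup E\cup E'$.

Rename $\Sigma_t$ as $\Sigma$, and let $Q$ be a regular neighborhood of $\Gamma$ in $\Sigma$.
Near its boundary, each face lies on one side of $\Sigma$.
The cycles $\partial E,\partial E'$ form a basis of $H_1(Q)$.
If $Q$ is planar, this gives (i).
Otherwise $\Gamma$ is a theta graph.
Then $E$ and $E'$ share an edge, so they leave $\Sigma$ on opposite sides, and we have (ii).

Finally, a sphere with at most two punctures in the complement of $U\cup E\cup E'$ bounds a trivial ball there, by Lemma \ref{surfaces}(1) for $M-\Int B$.
The innermost circle argument therefore isotopes any other pair of disks to $E,E'$.
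\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $c,c'\subset\Sigma$ be the curves given by $\partial E,\partial E'$.
Each bounds a properly embedded once-punctured disk in $V$ or $W$.
This follows from Lemma \ref{nesting} for an essential curve, while an inessential curve bounds such disks on both sides.
Put $\Sigma'=\Sigma-\Int Q$.

\medskip
Case 1. $Q$ is a pair of pants.

Let $\lambda$ be its third boundary curve.
Consider the curves in $\Sigma'$ that bound small disks in $V$ or $W$ but not in $\Sigma'$.
Choose a maximal family $\mathcal C$ of them that are disjoint and pairwise non-parallel in $\Sigma'-K$.
By c-strong irreducibility, $c$, $c'$ and all curves of $\mathcal C$ bound small disks on one side, say $W$.
Choose these disks to be disjoint, and let $D,D'$ be those bounded by $c,c'$.
By Claim \ref{claim2} we may take $B$ to be a thin regular neighborhood of the twice-punctured disk $Z=Q\cup D\cup D'$.
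In particular $d(\lambda,\mu)=1$.

Cut $W$ along all the disks, and let $W_0$ be the component containing $Q$.
Write $\partial_+W_0=Z\cup_\lambda\Delta$, and regard $\Delta$ as a surface in $M-\Int B$.
Suppose that $\Delta$ has a c-disk.
Its boundary can be moved off the copies of the cutting disks, into $\Sigma'-\mathcal C$.
By Lemma \ref{nesting} and maximality, this curve bounds a small disk in $\Sigma'$ or is parallel there to a curve of $\mathcal C$.
In either case it bounds a small disk in $\Delta$, a contradiction.
So Lemma \ref{surfaces}(3) applies to $\Delta$.

Alternative (b) would give $\alpha=d(\lambda,\mu)=1$.
Alternative (c) gives conclusion (3), because $Z\cup\Delta$ is obtained from $\Sigma$ by compressions along small disks, and $\Delta$ is not a disk by Lemma \ref{surfaces}(1).

In alternative (a), the sphere $\partial_+W_0$ bounds a ball $B^*$ isotopic to $B$, and $W_0$ is one of its two sides.
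If $W_0=M-\Int B^*$, then $\partial_+W_0$ has no c-disk in $W_0$.
So $W_0$ is a product, contrary to $N\ge3$.
Hence $W_0=B^*$.
Deleting a slightly smaller ball turns $W_0$ into a product, and $W$ is still a compression body.
Thus we have removed one tangle.

\medskip
Case 2. $Q$ is a one-holed torus.

Since $c$ and $c'$ cross once, they do not bound disks on the same side.
If $c$ is pushed into $W$ and $c'$ into $V$, their linking number is zero, because $E\cap E'=\emptyset$.
If they are pushed the other way, it is therefore $\pm1$.
So $c$ bounds a disk $D\subset W$, and $c'$ bounds a disk $D'\subset V$.
By Claim \ref{claim2}, we may take $B$ to be a regular neighborhood of $D\cup D'$.
Then $\lambda=\partial Q$ satisfies $d(\lambda,\mu)=2$.
Indeed, closing $B$ with the rational tangle of meridian $\lambda$ gives the two cores of a genus one splitting of $S^3$, a link of determinant two.

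The boundary of a c-disk for $\Sigma'$ in $M-\Int B$ would be essential in $\Sigma$ and disjoint from both $c$ and $c'$.
By Lemma \ref{nesting}, this would contradict c-strong irreducibility.
So Lemma \ref{surfaces}(3) applies to $\Sigma'$.
In alternative (c), $M$ has no holes, so $K$ is a knot that misses $\Sigma$ and meets both $D$ and $D'$.
This is absurd.

Hence $\Sigma'$ is a twice-punctured disk.
It divides $M-\Int B$ into $W$ cut along $D$ and $V$ cut along $D'$.
Each of these is a compression body whose positive boundary is a four-punctured sphere, so each is a rational tangle or a product.
As $N\ge3$, the disk $\Sigma'$ is not $\partial$-parallel.
So (b) holds, $\alpha=d(\lambda,\mu)=2$, and each side of $\Sigma'$ accounts for exactly one vertex.
This is conclusion (2).
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

\begin{lemma}\label{coloring}
If all $N$ vertices of a Montesinos pair are holes, then every splitting surface has $w(\Sigma)\ge N$.
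\end{lemma}

\begin{proof}
Fill each hole with the tangle $1/3$.
Then $\Sigma$ is a splitting surface for the resulting link $L$, and we keep the names $V,W$ for its sides.
Any choice of one color for each pair of edges extends to a Fox $3$-coloring of $L$.
So at least $3^N$ homomorphisms $\pi_1(S^3-L)\to S_3$ send all meridians to transpositions, and they all have the same composite with the sign character.

The group $\pi_1(V-L)$ maps onto $\pi_1(S^3-L)$.
It is a free product of $w(\Sigma)$ groups, each of which is infinite cyclic or is the peripheral group $\mathbb Z^2$ of a core loop.
On each factor there are at most three homomorphisms with the prescribed signs.
Hence $3^N\le3^{w(\Sigma)}$.
\end{proof}

We first prove the lower bounds.
Let $\Sigma$ be a splitting surface for the knot $K$ with $w(\Sigma)\le n-1$.
We claim that $w(\Sigma)=n-1$, and that either (A) holds and $g(\Sigma)\ge1$, or (B) holds and $g(\Sigma)\ge n-2$.
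This is enough, since a $(g,b)$-position has $w=g+b$, and a minimal Heegaard surface of the exterior is a splitting surface with $w=t(K)+1$.

Thin $\Sigma$ by Lemma \ref{thinning}.
As $e(K)\ne0$, Lemma \ref{surfaces}(2) lets us take the thin surfaces to be vertical spheres, say $k$ in number.
The pieces are Montesinos pairs.
Their lengths $N_v$ and thick surfaces $\Sigma_v$ satisfy
\[
\sum N_v=n+2k,\qquad w(\Sigma)\ge\sum w(\Sigma_v)-2k,\qquad g(\Sigma)\ge\sum g(\Sigma_v).
\]
A piece of length two has two holes.
By Lemma \ref{coloring}, we have $w(\Sigma_v)\ge N_v$ for such a piece, and for every piece satisfying Proposition \ref{main}(1).
At most one piece satisfies Proposition \ref{main}(2), since at most one $\alpha_i$ is even.
For that piece $w(\Sigma_v)=N_v-1$ and $g(\Sigma_v)=1$.
This proves the claim unless Proposition \ref{main}(3) occurs.

In that case, let $\Delta$ lie in the exterior of the $i$th tangle.
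It covers a disk with cone points of orders $\alpha_j$ $(j\ne i)$.
The degree $m$ is divisible by each of these orders, and
\begin{equation}\label{RH}
2g(\Delta)-1=m\Big(n-2-\sum_{j\ne i}\frac1{\alpha_j}\Big).
\end{equation}
If one of these $\alpha_j$ is $2$, the others are odd and $m\ge6$.
Then the right side is at least $4n-11\ge2n-5$.
If all are at least $3$, the right side is at least $2n-5$, with equality only when $m$ and all these $\alpha_j$ equal $3$.
Since $g(\Delta)+1\le w(\Sigma)\le n-1$, we get $g(\Delta)=n-2$ and $w(\Sigma)=n-1$.
Moreover, either (A) holds, or $\alpha_j=3$ for all $j\ne i$.
In the latter case write $\sum_{j\ne i}\beta_j/\alpha_j=r/3$.
The boundary of $\Delta$ is one curve, of slope $-r/3$ with denominator $m=3$.
So $1=d(\partial\Delta,\mu)=|r\alpha_i+3\beta_i|=3\alpha_i|e(K)|$, which is (B).
The claim follows.

\medskip
We now construct the positions.
Tubing along a bridge turns a $(g,b)$-position with $b\ge2$ into a $(g+1,b-1)$-position, and likewise gives $t(K)\le g+b-1$.
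We can also increase $g$ or $b$ freely.
So an $n$-bridge position gives all pairs in Theorem \ref{thm3}(1).
It remains to find a $(1,n-2)$-position under (A), and an $(n-2,1)$-position under (B).

Assume (A).
Consider the Montesinos pair with one tangle $1/2$ and two holes.
It consists of a Hopf link, a hole on each component, and two parallel arcs joining the holes, which are vertical in the Hopf link exterior $T^2\times I$.
A level torus is therefore a splitting surface with two punctures.
To recover $K$, fill one hole with a rational tangle and the other with a sum of $n-2$ rational tangles.
This sum has a splitting sphere with $2(n-1)$ punctures and no ghost arcs, for instance a tight planar sphere as in Section \ref{sec6}.
Amalgamating it with the torus, as recalled there, gives a torus with $2+2(n-1)-4=2(n-2)$ punctures.

Assume (B).
Then $|r\alpha_i+3\beta_i|=1$, so $3\nmid r$.
The double branched cover $X$ of the exterior of the $i$th tangle fibers over the circle with a horizontal fiber $\Delta$ of degree three.
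This fiber has one boundary curve, and has genus $n-2$ by \eqref{RH}.
Let $\omega$ be the corresponding closed $1$-form, positive on the Seifert fibers.
The covering involution $\tau$ reverses these fibers, so it acts as $-1$ on $H^1(X;\mathbb R)\cong\mathbb R$.
Replacing $\omega$ with $(\omega-\tau^*\omega)/2$, we may assume that $\tau$ covers a reflection of the circle.

Two fibers exchanged by $\tau$ project to one copy of $\Delta$.
Each side of it has the form
\[
\Delta\times[-1,1]\,/\,(x,t)\sim(\rho(x),-t),
\]
where $\rho$ is an orientation-reversing involution of $\Delta$.
Since $K$ is a knot, the fixed set of $\rho$ is a single arc $a$.
The side is a regular neighborhood of the surface $\Delta/\rho$, so it is a handlebody, and the image of $a\times[0,1]$ is a bridge disk.
Since $d(\partial\Delta,\mu)=1$, the $i$th tangle is a product $Z\times I$ with $\partial Z=\partial\Delta$.
So $\Delta\cup Z$ gives an $(n-2,1)$-position.
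This proves Theorem \ref{thm3}. \qed

\section{Proof of Theorem \ref{thm2}: Amalgamation and planar spheres}\label{sec6}

To find cancelling pairs, we must recover a bridge sphere from its thinning.
We use amalgamation \cite{Schultens,Lackenby}, with some care because of ghost arcs.

Call one compression body of each piece {\em lower} and the other {\em upper}, so that every thin surface is adjacent to one of each kind.
The lower bodies contribute $0$- and $1$-handles.
The upper bodies, read upside down, contribute $3$- and $2$-handles.
A connected union of pieces is {\em amalgamable} if the handles can be chosen so that no arc of $K$ runs upward through product regions from a $2$-handle to a $1$-handle.
General position then lets us attach all $0$- and $1$-handles first.
The surface above them is a splitting surface for the union, called the {\em amalgamation}.
Its genus and its number of punctures are the thick-minus-thin totals.

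From now on, all thick and thin surfaces are spheres.
We can cancel handles until there is one $0$-handle for each bridge, and one $1$-handle meeting $K$ for each ghost arc, and dually in the upper bodies.
This creates no forbidden arc and does not change the amalgamation.
So two adjacent pieces are amalgamable unless two ghost arcs share an endpoint on the sphere between them.
A {\em leaf}, that is, a piece with one boundary sphere, has no ghost arcs, since one would force positive genus.

\begin{lemma}\label{amalgam}
Each generalized splitting $\HH$ by spheres determines a bridge sphere $A(\HH)$ up to isotopy.
It is the thick sphere if there is only one piece, and it is unchanged when an amalgamable union of pieces is amalgamated.
\end{lemma}

\begin{proof}
First we check that the amalgamation of an amalgamable union is unique, as in \cite{Lackenby}.
By the outermost arc argument for co-cores, two reduced handle structures on a compression body differ by isotopies and by slides of the $1$-handles that miss $K$.
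The lower side of the amalgamation is a regular neighborhood of the lower boundary and of the cores of the $0$- and $1$-handles, extended downward.
The paths of the slides can be kept off the co-cores of the $2$-handles.
So slides in lower bodies do not change this neighborhood.
The same holds for upper bodies, using the upper side.
In particular the amalgamation can be done in stages, since this only reorders the same handles.

For a general $\HH$, choose a root piece and repeatedly amalgamate the other leaves with their neighbors.
Let $A(\HH)$ be the result.
An amalgamable union stays amalgamable when leaves are attached to it.
Given such a union containing the root, first turn each branch outside it into a leaf.
Then $A(\HH)$ is the amalgamation of the union with these leaves, in whatever stages it is done.
This proves the last statement for such a root.
Finally, for either of two adjacent roots, $A(\HH)$ is the amalgamation of the two leaves obtained from the two sides of the sphere between them.
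So the root does not matter.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that in some piece, a bridge disk on one side meets a properly embedded unpunctured disk on the other side transversely in one point of the thick sphere.
Then $A(\HH)$ is perturbed.
\end{lemma}

\begin{proof}
Turn all other branches into leaves.
Amalgamating them adds tubes along vertical arcs, and we can choose handle structures so that these arcs miss both disks.
So $A(\HH)$ has such a bridge disk $E$ and such a disk $D$.
Let $p$ be an endpoint of the bridge of $E$.
The disk $D$ cuts off a trivial tangle containing $p$.
On its boundary, $E$ leaves a single arc running from $p$ to the copy of $D$.
A bridge disk at $p$ in this tangle can be pushed off that copy and off the arc, except at $p$.
It forms a cancelling pair with $E$.
\end{proof}

\begin{lemma}\label{track}
If $A(\HH)$ is unperturbed, the thinning moves do not change it.
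\end{lemma}

\begin{proof}
Move (M2) is an amalgamation.
Move (M3) is the inverse of one, since it only moves a $2$-handle below a $1$-handle that is disjoint from it.
For (M1), amalgamate everything in the trivial ball to a leaf, with boundary $S$ and thick sphere $\Sigma'$.
If $\Sigma'$ is parallel to $S$, the deletion is a move (M2).
Otherwise, capping $S$ with a trivial ball makes $\Sigma'$ a non-minimal bridge sphere of the unknot.
It has a cancelling pair by \cite{Otal1}.
Replace the disk on the side of the cap with the frontier of its regular neighborhood, which we may assume misses the cap.
Then Lemma \ref{criterion} shows that $A(\HH)$ is perturbed, a contradiction.
\end{proof}

Now let $(M,K)$ be a Montesinos pair of length $N\ge2$ whose vertices are all holes, so that $K\subset P$.
Let $\gamma\subset P$ be a simple closed curve, transverse to $G_N$ and missing the holes, such that each side of $\gamma$ meets $G_N$ in a forest.
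Let $\Sigma_\gamma$ be a sphere, symmetric under the reflection in $P$, with $\Sigma_\gamma\cap P=\gamma$.
Each side of $\Sigma_\gamma$ is built from neighborhoods of the trees, joined by $1$-handles along arcs in $P$.
So $\Sigma_\gamma$ is a splitting surface, which we call {\em planar}.
Its ghost arcs are the edges that miss $\gamma$.

The curve $\gamma$ meets each pair of edges in a positive even number of points.
We call $\Sigma_\gamma$ {\em tight} if this number is always two, so that there are $2N$ punctures.
We say that $\Sigma_\gamma$ has {\em path type} if $\gamma$ bounds a regular neighborhood of an embedded path in $G_N$ through all the vertices.
A {\em flip} is a sphere of path type with $N=2$.
Thus a flip lies in a product $F\times I$, where $F$ is a four-punctured sphere.
It consists of two parallel copies of $F$ tubed along one strand, and it has six punctures.

The following is analogous to Ozawa's theorem on bridge positions of planar graphs \cite{Ozawa2}.

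\begin{lemma}\label{planar}
Every c-strongly irreducible splitting sphere of $(M,K)$ is isotopic to a planar one.
\end{lemma}

\begin{proof}
Put the faces of $G_N$ in general position with respect to the sweepout.
Suppose that for every $t$, regular or not, the punctures lie on at least two components of $\Sigma_t\cap P$.
Consider the boundary curves of a regular neighborhood of $\Sigma_t\cap P$ in $\Sigma_t$.
At a regular level each of them bounds a disk in $M-K$, obtained by pushing a subdisk of $P$ to one side, over the holes.
At a critical level each is isotopic to such a curve at a neighboring level, and is disjoint from those at both neighboring levels.

By assumption, at every level one of these curves separates the punctures.
It has an even number on each side, so it is essential.
By Lemma \ref{nesting} it bounds a c-disk in $V_t$ or $W_t$.
By c-strong irreducibility, the side is locally constant in $t$.
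But the side is $V$ near $-1$ and $W$ near $1$, a contradiction.

So at some level all punctures lie on one component.
We may take the level to be regular, since a figure eight becomes a single circle on one side of its level.
Call this circle $\gamma$.
Every other circle of $\Sigma_t\cap P$ bounds unpunctured disks both in $\Sigma_t$ and in a face, and can be removed by an isotopy.
Then $\Sigma_t$ meets each of the two balls into which $P$ cuts $M$ in one disk bounded by $\gamma$.
\end{proof}

Call a generalized splitting {\em planar} if its thin spheres are vertical, each rational tangle is a piece split by a $\partial$-parallel sphere, and all other thick spheres are planar.
By Lemmas \ref{thinning}, \ref{surfaces}(2) and \ref{track}, Proposition \ref{main}, and Lemma \ref{planar},
\begin{itemize}
\item[($\ast\ast$)] every unperturbed bridge sphere is $A(\HH)$ for some planar $\HH$.
\end{itemize}
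A tight piece of length two is a union of two products, and we always delete such pieces by (M2).

\begin{lemma}\label{types}
Let $\HH$ be planar with $A(\HH)$ unperturbed.
Then each planar sphere of $\HH$ is tight or of path type, and no flip is adjacent to a rational tangle.
\end{lemma}

\begin{proof}
Suppose that the ends of a bridge of $\Sigma_\gamma$ belong to different trees on the other side of $\gamma$.
An arc in $P$ separating these trees spans a symmetric unpunctured disk.
A bridge disk lying on one side of $P$ can be chosen to meet it once, contrary to Lemma \ref{criterion}.
So the two ends of every bridge belong to one tree.

In particular no edge meets $\gamma$ three or more times, since a bridge is itself a tree.
If $\Sigma_\gamma$ is not tight, both edges of some pair therefore meet $\gamma$ twice, and the two vertices of this pair lie in one tree.
The path joining them in that tree goes around $G_N$ the other way, through all the vertices.
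Every edge off this path meets $\gamma$ twice, so $\Sigma_\gamma$ has path type.

For a flip along a strand $x$, the side without holes is $F'\times I$, where $F'$ is $F$ minus a small disk around $x$.
Any arc $a$ from a puncture of $F'$ to $\partial F'$ gives a bridge disk $a\times I$.
Suppose that $F$ bounds a rational tangle, and absorb this tangle by (M2).
Choose $a$ to cross $\mu$ once.
Then $a\times I$ meets the extended meridian disk once, contrary to Lemma \ref{criterion}.
\end{proof}

\begin{lemma}\label{moves}
Planar spheres have the following properties.
\begin{enumerate}
\item If two adjacent planar pieces are amalgamable, their amalgamation is planar.
\item A sphere of path type with $N\ge3$ is the amalgamation of a tight sphere and a flip around an end vertex of the path. Either end may be used.
\item Suppose that $N\ge3$, that an edge $x$ joining vertices $u,v$ misses $\gamma$, and that its parallel edge $x'$ meets $\gamma$ twice. Then $\Sigma_\gamma$ is an amalgamation of two planar spheres along the vertical sphere enclosing $u$ and $v$. In the piece of length three containing $u$ and $v$, the curve bounds a neighborhood of $u\cup x\cup v$.
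\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use handles that are symmetric under the reflection in $P$.
The amalgamation is then a symmetric sphere, so it meets $P$ in one circle.

(2) Let $x$ be a vertical arc of a compression body $V$ ending on $F\subset\partial_-V$, and attach a flip along $x$ at $F$.
In the amalgamation, the handles of $V$ are attached to $F'\times I$ in place of $F\times I$.
So the amalgamation is obtained by tubing $\partial_+V$ along $x$ to a parallel copy of $F$.
Apply this to the tight sphere whose curve surrounds the path with its last vertex and edge removed, taking $x$ to be that edge.

(3) The curve $\gamma$ meets the bigon between $x$ and $x'$ in one arc.
Push this arc out across $x'$.
Now $u$, $v$ and the bigon lie on one side of the curve, and we contract them to one vertex.
Both sides still contain forests, so we obtain a planar sphere of length $N-1$.
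In the piece of length three, the side not containing $u$ and $v$ consists of a collar of the new vertical sphere and a neighborhood of the bridge on $x'$, joined by a handle along an arc in $P$.
Amalgamation extends this handle along the track of the push, and so undoes the push.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By ($\ast\ast$), Lemma \ref{types} and Lemma \ref{moves}(2), we may assume that every planar sphere of $\HH$ is tight or a flip.
Absorb the rational tangles by (M2), and let $k$ thin spheres remain.
The lengths of the pieces add up to $n+2k$.
A tight piece of length $N$ has $2N$ punctures, and a flip has $2N+2$.
Subtracting the $4k$ punctures of the thin spheres gives the stated number of bridges.
\end{proof}

\section{Proof of Theorem \ref{thm1}: Moving a flip to a rational tangle}\label{sec7}

Let $\Sigma$ be an unperturbed bridge sphere.
By Theorem \ref{thm2}, it suffices to show that no planar $\HH$ with $A(\HH)=\Sigma$ contains a flip.
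If $n=3$, every vertical sphere cuts off a single rational tangle.
So if there were a flip, some flip would be adjacent to a rational tangle, contrary to Lemma \ref{types}.

In the other case, renumber the tangles and move all integer twists into the first one, so that $\beta_i=\pm1$ for $i\ge2$.
We use the sphere $P$ of this diagram.
Each thin sphere of a planar $\HH$ bounds a ball that does not contain the first tangle.
We call this ball a {\em subtangle}.
Its {\em size} is the number of rational tangles in it, and its {\em outer piece} is the piece in it adjacent to its boundary.

Suppose that a flip occurs.
Among all planar $\HH$ with $A(\HH)=\Sigma$ and all their flips, choose one for which the subtangle $T$ just inside the flip has the least size.
Take the innermost of any parallel flips.
By Lemma \ref{types}, $T$ has size at least two, so its outer piece has length at least three.
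By minimality, in any planar $\HH$ with $A(\HH)=\Sigma$, a smaller subtangle is either a single rational tangle piece or has an outer piece of length at least three.

\begin{claim}\label{claim3}
Let $T'\subset T$ be a subtangle of size at least two, and let $x$ be an edge ending on $\partial T'$.
We can change $\HH$ inside $T'$, keeping it planar and keeping $A(\HH)$, so that the outer piece of $T'$ has length at least three and $x$ is not a ghost arc in it.
\end{claim}

\begin{proof}
Let $u$ be the vertex of the outer piece corresponding to $\partial T'$.
Suppose that $x$ is a ghost arc from $u$ to a vertex $v$, and let $T_v$ be the subtangle at $v$.
We use induction on the size of $T'$ and, for fixed $T'$, on the size of $T_v$.

By Lemma \ref{types}, the parallel edge $x'$ meets the curve twice.
By Lemma \ref{moves}(3), we may assume that the outer piece has three vertices $u,v,z$, and that its curve $\gamma$ bounds a neighborhood of $u\cup x\cup v$.

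\medskip
Case 1. $T_v$ is a rational tangle.

Then $T_v$ is a column of half twists, that is, a $2$-braid from its two top ends to its two bottom ends.
Say that $x$ is a bottom end.
The curve $\gamma$ crosses the two top ends consecutively, next to $v$.
So the thick sphere contains a twice-punctured disk parallel to the top of the column.
Absorb $T_v$ by (M2), slide this disk down through the column, and make $T_v$ a separate piece again.
This moves $\gamma$ across $v$.
The new curve crosses each of the four edges at $u$ once.
It misses the top edge from $v$ to $z$, and crosses the bottom one twice.
So the new sphere is planar, and $x$ is not a ghost arc.

\medskip
Case 2. $T_v$ has size at least two.

Since $T_v$ is smaller than $T'$, we may assume that the continuation of $x$ is not a ghost arc in the outer piece of $T_v$.
The only ghost arc of $\Sigma_\gamma$ is $x$, so the two outer pieces are amalgamable.
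Their amalgamation is planar by Lemma \ref{moves}(1), and it is the new outer piece of $T'$.
In it, $x$ leads to a subtangle smaller than $T_v$.
The second induction completes the proof.
\end{proof}

Apply Claim \ref{claim3} to $T$, with $x$ the continuation of the ghost arc of the flip.
The flip and the outer piece of $T$ are now amalgamable.
Their amalgamation is a planar sphere of some length $N\ge3$, with at least $2N+2$ punctures.
It is not tight, so it has path type by Lemma \ref{types}.
At least one end of the path is a vertex lying inside $T$.
By Lemma \ref{moves}(2), we can split off a flip around that vertex.
The subtangle inside this flip is smaller than $T$, contrary to our choice.
This proves Theorem \ref{thm1}. \qed

\begin{remark}
For $n\ge4$, the hypothesis on the $\beta_i$ was used only in Case 1 of Claim \ref{claim3}.
We do not know whether Theorem \ref{thm1} holds without it.
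The argument can stop at a flip whose ghost arc continues as a ghost arc in the adjacent piece.
By Theorem \ref{thm2}, any unperturbed non-minimal bridge position of a Montesinos link must contain a flip.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BZ} M. Boileau and H. Zieschang, {\em Nombre de ponts et g\'en\'erateurs m\'eridiens des entrelacs de Montesinos}, Comment. Math. Helv. 60 (1985).

\bibitem{BS} F. Bonahon and L. Siebenmann, {\em The characteristic toric splitting of irreducible compact $3$-orbifolds}, Math. Ann. 278 (1987).

\bibitem{CO} F. Castellano-Mac\'ias and N. Owad, {\em The tunnel number of all 11 and 12 crossing alternating knots}, arXiv:1908.01693.

\bibitem{Gabai} D. Gabai, {\em Foliations and the topology of $3$-manifolds III}, J. Differential Geom. 26 (1987).

\bibitem{HS} C. Hayashi and K. Shimokawa, {\em Thin position of a pair ($3$-manifold, $1$-submanifold)}, Pacific J. Math. 197 (2001).

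\bibitem{Jang} Y. Jang, {\em Classification of $3$-bridge spheres of $3$-bridge arborescent links}, arXiv:1107.1112.

\bibitem{JKOT} Y. Jang, T. Kobayashi, M. Ozawa and K. Takao, {\em A knot with destabilized bridge spheres of arbitrarily high bridge number}, J. London Math. Soc. 93 (2016).

\bibitem{Johnson} J. Johnson, {\em Horizontal Heegaard splittings of Seifert fibered spaces}, Pacific J. Math. 247 (2010).

\bibitem{KS} E. Klimenko and M. Sakuma, {\em Two-generator discrete subgroups of $\mathrm{Isom}(\mathbb H^2)$ containing orientation-reversing elements}, Geom. Dedicata 72 (1998).

\bibitem{Lackenby} M. Lackenby, {\em An algorithm to determine the Heegaard genus of simple $3$-manifolds}, Algebr. Geom. Topol. 8 (2008).

\bibitem{Lee} J. H. Lee, {\em Non-minimal bridge position of $2$-cable links}, arXiv:2009.04653.

\bibitem{Lickorish} W. B. R. Lickorish, {\em Prime knots and tangles}, Trans. Amer. Math. Soc. 267 (1981).

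\bibitem{LM} M. Lustig and Y. Moriah, {\em Generalized Montesinos knots, tunnels and $\mathcal N$-torsion}, Math. Ann. 295 (1993).

\bibitem{MY} W. H. Meeks III and S.-T. Yau, {\em The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. 56 (1981).

\bibitem{MS} Y. Moriah and J. Schultens, {\em Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal}, Topology 37 (1998).

\bibitem{MSY} K. Morimoto, M. Sakuma and Y. Yokota, {\em Identifying tunnel number one knots}, J. Math. Soc. Japan 48 (1996).

\bibitem{Oertel} U. Oertel, {\em Closed incompressible surfaces in complements of star links}, Pacific J. Math. 111 (1984).

\bibitem{Otal1} J.-P. Otal, {\em Pr\'esentations en ponts du n\oe ud trivial}, C. R. Acad. Sci. Paris S\'er. I Math. 294 (1982).

\bibitem{Otal2} J.-P. Otal, {\em Pr\'esentations en ponts des n\oe uds rationnels}, in Low-dimensional topology, London Math. Soc. Lecture Note Ser. 95 (1985).

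\bibitem{Owad} N. Owad, {\em Bridge spectra of cables of $2$-bridge knots}, arXiv:1706.03653.

\bibitem{Ozawa} M. Ozawa, {\em Non-minimal bridge positions of torus knots are stabilized}, arXiv:1006.1026.

\bibitem{Ozawa2} M. Ozawa, {\em Bridge position and the representativity of spatial graphs}, Topology Appl. 159 (2012).

\bibitem{OT} M. Ozawa and K. Takao, {\em A locally minimal, but not globally minimal, bridge position of a knot}, Math. Proc. Cambridge Philos. Soc. 155 (2013).

\bibitem{Scharlemann} M. Scharlemann, {\em Local detection of strongly irreducible Heegaard splittings}, Topology Appl. 90 (1998).

\bibitem{Schultens} J. Schultens, {\em The classification of Heegaard splittings for (compact orientable surface)$\,\times S^1$}, Proc. London Math. Soc. 67 (1993).

\bibitem{SW} A. Shapiro and J. H. C. Whitehead, {\em A proof and extension of Dehn's lemma}, Bull. Amer. Math. Soc. 64 (1958).

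\bibitem{TT} S. A. Taylor and M. Tomova, {\em Thin position for knots, links, and graphs in $3$-manifolds}, arXiv:1606.03331.

\bibitem{Zupan} A. Zupan, {\em Properties of knots preserved by cabling}, arXiv:1010.3220.

\end{thebibliography}

\end{document}
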